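\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the spectral gap of sparse random digraphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

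\begin{abstract}
The second eigenvalue of a transition matrix governs the rate at which the chain forgets its starting point. For the simple random walk on a random digraph with prescribed bounded degrees, Coste bounded this eigenvalue by the high trace method. We give a short elementary proof of the full theorem. It uses a second moment bound for the coefficients of the characteristic polynomial, the mean and variance of the traces of fixed powers, and an inequality for power series. No long paths are counted and no limiting distribution is identified.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results.}

\subsection{Directed configurations.}

For each $n$, let $(d_i^+)_{i\leqslant n}$ and $(d_i^-)_{i\leqslant n}$ be two sequences of positive integers with the same sum $M$. Vertex $i$ carries a set $E^+(i)$ of $d_i^+$ outgoing half-edges, called \emph{heads}, and a set $E^-(i)$ of $d_i^-$ incoming half-edges, called \emph{tails}. Let $\sigma$ be a uniform bijection from the $M$ heads to the $M$ tails. Each pair $(\be,\sigma(\be))$ forms a directed edge, and the resulting multigraph is the \emph{directed configuration model}. Its simple random walk has transition matrix
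\[
P(i,j)=\frac{\#\{\be\in E^+(i):\sigma(\be)\in E^-(j)\}}{d_i^+}.
\]
We list the eigenvalues of $P$ with multiplicity, so that $1=\lambda_1\geqslant|\lambda_2|\geqslant\dotsb\geqslant|\lambda_n|$.

\subsection{Statement of the theorem.}

Suppose that there are constants $\delta$ and $\Delta$ such that, for all $n$ and $i$,
\begin{equation}\label{H}\tag{H}
2\leqslant\delta\leqslant d_i^\pm\leqslant\Delta.
\end{equation}
Define
\[
\rho=\sqrt{\frac1M\sum_{i=1}^n\frac{d_i^-}{d_i^+}}\qquad\text{and}\qquad\trho=\max\{\rho,\delta^{-1}\}.
\]
These numbers depend on $n$ and need not converge. Since $\rho^2$ is a weighted average of the $1/d_i^+$, we have $\Delta^{-1/2}\leqslant\rho\leqslant\trho\leqslant1$. Our purpose is to give a simple proof of the main result of \cite{coste}.

\begin{theorem}[Coste]\label{mainthm}
Under \eqref{H}, for every $\varepsilon>0$,
\[
\lim_{n\to\infty}\Prob\big(|\lambda_2|>\trho+\varepsilon\big)=0.
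\]
\end{theorem}

When all degrees equal $d$, we have $\trho=1/\sqrt d$, and the theorem is the directed form of Alon's conjecture. The proof also gives two complements, at the cost of a few more lines.

\begin{prop}\label{complements}
In place of \eqref{H}, assume only that $d_i^+\geqslant1$ and $d_i^-\geqslant0$. Set $\delta=\min_i d_i^+$ and $\Delta=\max_i\max\{d_i^+,d_i^-\}$, and fix $\varepsilon>0$.
\begin{enumerate}
\item If $\Delta=n^{o(1)}$, then $\Prob(|\lambda_2|>(1+\varepsilon)\trho)\to0$.
\item For every $n$, the number $N$ of indices $i\geqslant2$ with $|\lambda_i|\geqslant(1+\varepsilon)\rho$ satisfies $\E[(1+\varepsilon)^N]\leqslant1+1/\varepsilon$.
\end{enumerate}
\end{prop}

The second point explains a feature of the simulations in \cite[Figure 1]{coste}: even when $\rho<\delta^{-1}$, only a few eigenvalues lie visibly outside the circle of radius $\rho$.

\subsection{Background and related work.}

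\subsubsection*{The high trace method.}
The proof in \cite{coste} follows Bordenave's approach \cite{bordenave} to Friedman's theorem \cite{friedman}. It decomposes a logarithmic power of $P$ into a centered tangle-free matrix and remainders. Their norms are bounded by enumerating paths of length about $\ln(n)^2/\ln\ln(n)$, with the help of a correlation estimate for random matchings. A further argument deals with the unknown stationary distribution. Along the way, that proof controls a power of $P$ in operator norm, which ours does not. It is the only earlier proof of Theorem \ref{mainthm} for general degrees that we know of.

Bordenave, Qiu and Zhang \cite{BQZ} apply the same method to the product of a uniform permutation and a bistochastic matrix. They also point out the factorization of $P$ that we use in Section \ref{sec:coeffs}.

\subsubsection*{Characteristic polynomials.}
The idea of bounding a spectral radius by combining second moments of the coefficients of $\det(\Id-zA)$ with traces of fixed powers is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, who were partly inspired by \cite{BaZe}. Our proof belongs to this line of work. The method was carried over to directed Erd\H{o}s--R\'enyi graphs in \cite{coste-sparse}.

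The closest work to ours is that of Coste, Lambert and Zhu \cite{CLZ}, which recovers the \emph{regular} case of Theorem \ref{mainthm}. For sums of independent permutation matrices, they prove tightness of the characteristic polynomial and a joint Poisson limit theorem for the traces. They then identify a limiting random analytic function, locate its zeros, and pass to regular digraphs by contiguity. We borrow their observation that most pairs of principal minors are orthogonal.

Two things make our argument shorter, even in the regular case. First, Lemma \ref{lem:perm} bounds the coefficients directly in the configuration model, for all degree sequences and with no error term. Second, a deterministic inequality (Proposition \ref{prop:det}) replaces the passage to a limiting function, so that two moments of each single trace are enough.

Mohanty and Rajaraman \cite{MR} also avoid limiting functions. They use Jensen's formula and obtain eigenvalue bounds that are sharp up to a constant factor; the second point of Proposition \ref{complements} follows their argument. The device of reweighting a random analytic function before counting its zeros appears in the work of Bencs, Huang, Lee, Liu and Regts on spin glasses \cite{BHLLR}.

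\subsubsection*{Lower bounds.}
Bordenave and Zhu \cite{BoZh} have shown that Theorem \ref{mainthm} is sharp when $\delta\rho\geqslant1$. They also remark that $\delta$ can be taken to be the minimum out-degree in \cite{coste}. Their lower bound allows slowly growing degrees, and the first point of Proposition \ref{complements} matches it to first order in that range. For regular digraphs, sharpness also follows from the oriented Kesten--McKay law proved by He and Huang \cite{HH}.

\subsection{Conventions and notations.}

We write $[M]=\{1,\dotsc,M\}$, $(M)_a=M(M-1)\dotsm(M-a+1)$ and $\ln_+(x)=\ln\max\{1,x\}$. For a real matrix $B$, we set $\|B\|_\HS^2=\sum_{x,y}B(x,y)^2$, and $B_{S,T}$ is the submatrix with rows in $S$ and columns in $T$.

Beyond basic linear algebra and probability, the proof of Theorem \ref{mainthm} uses only Maclaurin's inequality \cite[Theorem 52]{HLP}. It states that for $\mu_1,\dotsc,\mu_m\geqslant0$ and $1\leqslant k\leqslant m$, the $k$-th elementary symmetric polynomial satisfies
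\begin{equation}\label{maclaurin}
e_k(\mu_1,\dotsc,\mu_m)\leqslant\binom mk\Big(\frac{\mu_1+\dotsb+\mu_m}{m}\Big)^k.
\end{equation}

\section{Proof of the main theorem.}

\subsection{Outline and definitions.}

We remove the eigenvalue $\lambda_1=1$ and consider
\[
F(z)=\prod_{i=2}^n(1-\lambda_iz)=1+\sum_{k\geqslant1}c_kz^k,
\qquad
p_k=\sum_{i=2}^n\lambda_i^k=\tr(P^k)-1.
\]
A large $\lambda_2$ is a zero of $F$ close to the origin. We multiply $F$ by an exponential, built from $p_1,\dotsc,p_t$, which cancels the coefficients of $z,\dotsc,z^t$ and does not move the zeros. With probability close to $1$, the product is bounded on a disc of radius slightly less than $1/\trho$, and the bound does not depend on $t$. For $t$ large, the product is therefore close to $1$ on a slightly smaller disc, and has no zero there. The integer $t$ stays fixed while $n\to\infty$.

\subsection{Three propositions and the conclusion.}\label{sec:conclusion}

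We need one estimate for the coefficients, one for the power sums, and a deterministic link with $\lambda_2$.

\begin{prop}\label{prop:coeffs}
For every $n$ and every $k\geqslant1$, we have $\E[c_k^2]\leqslant\rho^{2k}$.
\end{prop}

\begin{prop}\label{prop:traces}
For every fixed $k\geqslant1$, we have $\E|p_k|\leqslant2k\trho^k+O(n^{-1/2})$, where the implied constant depends only on $k$ and $\Delta$.
\end{prop}

\begin{prop}\label{prop:det}
For every $r>0$ and every integer $t\geqslant1$,
\begin{equation}\label{eq:det}
t\ln_+(r|\lambda_2|)\leqslant\sum_{k\geqslant1}|c_k|r^k+\sum_{k=1}^t\frac{|p_k|}{k}r^k.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $\varepsilon\in(0,1)$ and $t\geqslant1$, and let $r=1/((1+\varepsilon)\trho)$. Then $r\leqslant\sqrt\Delta$ and $\sum_{k\geqslant1}(r\trho)^k=1/\varepsilon$. Proposition \ref{prop:coeffs} gives $\E|c_k|\leqslant\trho^k$. Taking expectations in \eqref{eq:det} and using Proposition \ref{prop:traces}, we get
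\begin{equation}\label{eq:expect}
t\,\E\big[\ln_+(r|\lambda_2|)\big]\leqslant\frac1\varepsilon+\frac2\varepsilon+o(1)\qquad(n\to\infty).
\end{equation}
If $|\lambda_2|>(1+\varepsilon)^2\trho$, then $r|\lambda_2|>1+\varepsilon$. By Markov's inequality,
\[
\limsup_{n\to\infty}\Prob\big(|\lambda_2|>(1+\varepsilon)^2\trho\big)\leqslant\frac{3}{t\,\varepsilon\ln(1+\varepsilon)}.
\]
The left side does not depend on $t$, so it is zero. Since $(1+\varepsilon)^2\trho\leqslant\trho+3\varepsilon$ and $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Organisation of the rest of the paper.}

Sections \ref{sec:det}, \ref{sec:coeffs} and \ref{sec:traces} prove Propositions \ref{prop:det}, \ref{prop:coeffs} and \ref{prop:traces} respectively, and can be read in any order. Section \ref{sec:complements} proves the complements.

\section{Proof of Proposition \ref{prop:det}.}\label{sec:det}

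Near the origin, $F(z)=\exp(-\sum_{k\geqslant1}p_kz^k/k)$. Hence the entire function
\[
H(z)=F(z)\exp\Big(\sum_{k=1}^t\frac{p_k}{k}z^k\Big)
\]
has a Taylor series of the form $1+\sum_{k>t}h_kz^k$.

For a power series $g=\sum_kg_kz^k$, set $\|g\|_r=\sum_k|g_k|r^k$. This norm is submultiplicative, so $\|e^g\|_r\leqslant e^{\|g\|_r}$. Moreover, $\|F\|_r\leqslant\exp(\sum_{k\geqslant1}|c_k|r^k)$ because $1+x\leqslant e^x$. Thus $\ln\|H\|_r$ is at most the right side of \eqref{eq:det}.

If $r|\lambda_2|\leqslant1$, there is nothing to prove. Otherwise, $H(1/\lambda_2)=0$ gives
\[
1\leqslant\sum_{k>t}|h_k|\,|\lambda_2|^{-k}\leqslant(r|\lambda_2|)^{-t}\,\|H\|_r,
\]
and we take logarithms. \qed

\section{Proof of Proposition \ref{prop:coeffs}.}\label{sec:coeffs}

\subsection{Reduction to a matrix with permuted columns.}

The proposition is a special case of the following lemma.

\begin{lem}\label{lem:perm}
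Let $M\geqslant2$ and let $B$ be a real $M\times M$ matrix in which every row sums to zero. Let $\tau$ be a uniform permutation of $[M]$ and set $B^\tau(x,y)=B(x,\tau(y))$. For every $k\geqslant1$, the coefficient $c_k$ of $z^k$ in $\det(\Id-zB^\tau)$ satisfies
\[
\E[c_k^2]\leqslant\Big(\frac{\|B\|_\HS^2}{M-1}\Big)^k.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:coeffs} using Lemma \ref{lem:perm}]
Label both the heads and the tails by $[M]$. We have $P=U\Pi V$, where
\[
U(i,\be)=\frac{\one_{\be\in E^+(i)}}{d_i^+},\qquad
\Pi(\be,\bff)=\one_{\sigma(\be)=\bff},\qquad
V(\bff,j)=\one_{\bff\in E^-(j)}.
\]
The $M\times M$ matrix $Q=VU$ is deterministic. Its nonzero entries form one $d_i^-\times d_i^+$ block for each vertex $i$, filled with the value $1/d_i^+$. So the rows of $Q$ sum to $1$, and $\|Q\|_\HS^2=M\rho^2$.

Let $J$ be the $M\times M$ matrix with all entries $1/M$, and let $B=Q-J$. The rows of $B$ sum to zero, and
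\[
\|B\|_\HS^2=M\rho^2-1\leqslant(M-1)\rho^2.
\]
Since $\Pi J=J\Pi=J$ and $BJ=0$, we have $\Id-zQ\Pi=(\Id-zB\Pi)(\Id-zJ)$. The identity $\det(\Id-XY)=\det(\Id-YX)$ now gives
\[
(1-z)F(z)=\det(\Id-zP)=\det(\Id-zQ\Pi)=(1-z)\det(\Id-zB\Pi).
\]
Finally, $B\Pi=B^\tau$ with $\tau=\sigma^{-1}$, so the lemma yields $\E[c_k^2]\leqslant\rho^{2k}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:perm}.}

As $B$ is singular, $c_k=0$ for $k\geqslant M$. Let $1\leqslant k<M$. For a subset $S\subset[M]$ of size $k$, let $D_S=\det(B^\tau_{S,S})$. Then $c_k=(-1)^k\sum_SD_S$, and so
\[
\E[c_k^2]=\sum_{S,S'}\E[D_SD_{S'}].
\]
We split this sum according to the size of $S\setminus S'$.

\subsubsection*{Equal sets.}
Let $0,\mu_1,\dotsc,\mu_{M-1}$ be the eigenvalues of $BB^\top$. They are nonnegative and their sum is $\|B\|_\HS^2$. We have $D_S=\pm\det(B_{S,\tau(S)})$, and $\tau(S)$ is a uniform subset of size $k$. By the Cauchy--Binet formula, the sum $W=\sum_S\E[D_S^2]$ satisfies
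\begin{equation}\label{eq:W}
\binom MkW=\sum_{S,T}\det(B_{S,T})^2=\sum_S\det\big((BB^\top)_{S,S}\big)=e_k(\mu_1,\dotsc,\mu_{M-1}).
\end{equation}

\subsubsection*{Sets differing in at least two elements.}
Exchange the values of $\tau$ at two fixed elements of $S\setminus S'$. This preserves the law of $\tau$, changes the sign of $D_S$, and does not affect $D_{S'}$. Hence $\E[D_SD_{S'}]=0$, as in \cite{CLZ}.

\subsubsection*{Sets differing in one element.}
Fix the intersection $R=\{x_1,\dotsc,x_{k-1}\}$, and let $\E_R$ denote expectation given the restriction of $\tau$ to $R$. Let $g(x,y)$ be the minor of $B$ with rows $x_1,\dotsc,x_{k-1},x$ and columns $\tau(x_1),\dotsc,\tau(x_{k-1}),y$, in these orders. Then $D_{R\cup\{x\}}=g(x,\tau(x))$ for $x\notin R$.

The minor is linear in its last column, and the columns of $B$ add up to the zero vector. Also, $g(x,y)=0$ for $y\in\tau(R)$, because a column is repeated. Therefore
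\begin{equation}\label{eq:zero}
\sum_{y\notin\tau(R)}g(x,y)=0.
\end{equation}
Below, $x,x'$ range over $[M]\setminus R$ and $y,y'$ range over $[M]\setminus\tau(R)$. Both sets have $m=M-k+1\geqslant2$ elements, and $\tau$ is conditionally a uniform bijection between them. For $x\neq x'$, \eqref{eq:zero} gives
\[
\E_R[D_{R\cup\{x\}}D_{R\cup\{x'\}}]=\frac{1}{m(m-1)}\sum_{y\neq y'}g(x,y)g(x',y')=\frac{-1}{m(m-1)}\sum_yg(x,y)g(x',y).
\]
Any real numbers $u_x$ satisfy $-\sum_{x\neq x'}u_xu_{x'}\leqslant\sum_xu_x^2$, since $(\sum_xu_x)^2\geqslant0$. Applying this for each $y$, we obtain
\[
\sum_{x\neq x'}\E_R[D_{R\cup\{x\}}D_{R\cup\{x'\}}]\leqslant\frac1{m(m-1)}\sum_{x,y}g(x,y)^2=\frac1{M-k}\sum_x\E_R[D_{R\cup\{x\}}^2].
\]
Take expectations and sum over $R$. Each $S$ can be written as $R\cup\{x\}$ in $k$ ways, so these pairs contribute at most $kW/(M-k)$.

\subsubsection*{Conclusion.}
Adding the three contributions, then using \eqref{eq:W} and \eqref{maclaurin}, we find
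\[
\E[c_k^2]\leqslant\frac{M}{M-k}\,W=\binom{M-1}{k}^{-1}e_k(\mu_1,\dotsc,\mu_{M-1})\leqslant\Big(\frac{\|B\|_\HS^2}{M-1}\Big)^k.
\]
This proves the lemma. \qed

\begin{remark}
For $k=1$, this is essentially Hoeffding's computation of the variance of a permutation statistic \cite{hoeffding}. If every column of $B$ also sums to zero, the first inequality in the last display is an equality. It is then Schur orthogonality for the $k$-th exterior power of the standard representation of $\mathfrak S_M$. These representations were used to compute expected characteristic polynomials in \cite{HPS}.
\end{remark}

\section{Proof of Proposition \ref{prop:traces}.}\label{sec:traces}

We estimate the mean and the variance of $\tr(P^k)$ by the usual count of short cycles. In this section $k$ is fixed, $n$ is large, and implied constants depend only on $k$ and $\Delta$.

\subsection{Closed paths and cycles.}

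An \emph{edge} is any pair $(\be,\bff)$ of a head and a tail, and it is \emph{present} if $\sigma(\be)=\bff$. A given set of $a\leqslant2k$ edges is present with probability $1/(M)_a$ if no two of them share a half-edge, and with probability $0$ otherwise. Since $M\geqslant n$, we have $(M)_a=(1+O(1/n))M^a$.

A \emph{closed path} of length $\ell$ is a sequence of edges $\bp=(\be_s,\bff_s)_{1\leqslant s\leqslant\ell}$, present or not, such that $\be_s\in E^+(i_s)$ and $\bff_s\in E^-(i_{s+1})$ for some vertices $i_1,\dotsc,i_\ell$ and $i_{\ell+1}=i_1$. Its weight is $\omega(\bp)=\prod_{s=1}^\ell1/d_{i_s}^+\leqslant1$. Let $\one_\bp$ be the indicator that all its edges are present. Then
\begin{equation}\label{eq:trace}
\tr(P^k)=\sum_{\bp\text{ of length }k}\omega(\bp)\one_\bp.
\end{equation}

A closed path is a \emph{cycle} if $i_1,\dotsc,i_\ell$ are distinct. Let $\mathscr C_\ell$ be the set of cycles of length $\ell$; note that a cycle has a marked starting point. To specify a cycle, we choose its vertices in order, then a head and a tail at each of them. Hence, for $\ell\leqslant k$ and $j\geqslant1$,
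\begin{equation}\label{eq:cycles}
\sum_{\bc\in\mathscr C_\ell}\omega(\bc)^j\,\E[\one_\bc]
=\frac1{(M)_\ell}\sum_{\substack{i_1,\dotsc,i_\ell\\\text{distinct}}}\ \prod_{s=1}^\ell\frac{d_{i_s}^-}{(d_{i_s}^+)^{j-1}}
=\beta_j^\ell+O(1/n),
\end{equation}
where $\beta_j=\frac1M\sum_id_i^-(d_i^+)^{1-j}$. The last step holds because only $O(n^{\ell-1})$ tuples have a repeated vertex, and each product is at most $\Delta^\ell$. The parameter $\trho$ enters through
\begin{equation}\label{eq:beta}
\beta_1=1,\qquad\beta_j\leqslant\rho^2\delta^{2-j}\leqslant\trho^j\quad\text{for }j\geqslant2.
\end{equation}

\subsection{Only cycles contribute.}

By \eqref{eq:trace}, the first two moments of $\tr(P^k)$ are sums of nonnegative terms, indexed by closed paths of length $k$ and by pairs of such paths. Suppose that a path, or a pair of paths, uses $v$ distinct vertices and $a$ distinct edges in total. At least one of these edges leaves each of these vertices, so $a\geqslant v$.

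There are at most $n^v(2k\Delta)^{4k}$ paths, or pairs, with $v$ vertices: choose the vertices, then the half-edges. Each contributes at most $1/(M)_a=O(n^{-a})$. So the terms with $a>v$ contribute $O(1/n)$ to either moment.

If $a=v$, exactly one of the edges leaves each vertex, so each path is determined by these edges and its starting point. It therefore goes $k/\ell$ times around a cycle $\bc\in\mathscr C_\ell$, for a unique divisor $\ell$ of $k$ and a unique $\bc$. In the case of a pair, either the two cycles have no common vertex, or the second is one of the $\ell$ cyclic shifts of the first.

\subsection{Mean and variance.}

By the preceding description and \eqref{eq:cycles},
\[
\E[\tr(P^k)]=\sum_{\ell\mid k}\beta_{k/\ell}^\ell+O(1/n).
\]
By \eqref{eq:beta}, the term $\ell=k$ equals $1$ and every other term lies in $[0,\trho^k]$. Hence
\begin{equation}\label{eq:mean}
|\E[p_k]|\leqslant k\trho^k+O(1/n).
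\end{equation}

We turn to the second moment. If $\bc\in\mathscr C_\ell$ and $\bc'\in\mathscr C_{\ell'}$ have no common vertex, then
\[
\E[\one_\bc\one_{\bc'}]=\frac1{(M)_{\ell+\ell'}}=\big(1+O(1/n)\big)\E[\one_\bc]\,\E[\one_{\bc'}].
\]
Since $\E[\tr(P^k)]=O(1)$, such pairs contribute at most $\E[\tr(P^k)]^2+O(1/n)$. The pairs of cyclic shifts are counted by \eqref{eq:cycles} with $j=2k/\ell\geqslant2$. Using \eqref{eq:beta} again,
\begin{equation}\label{eq:var}
\Var(p_k)\leqslant\sum_{\ell\mid k}\ell\,\beta_{2k/\ell}^\ell+O(1/n)\leqslant k^2\trho^{2k}+O(1/n).
\end{equation}
The proposition follows from \eqref{eq:mean}, \eqref{eq:var} and $\E|p_k|\leqslant|\E[p_k]|+\sqrt{\Var(p_k)}$. This completes the proof of Theorem \ref{mainthm}. \qed

\section{Proof of Proposition \ref{complements}.}\label{sec:complements}

Sections \ref{sec:det} and \ref{sec:coeffs} use nothing about the degrees except $d_i^+\geqslant1$. Section \ref{sec:traces} uses only $d_i^+\geqslant\delta\geqslant1$ and $d_i^\pm\leqslant\Delta$.

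\begin{proof}[Proof of the first point]
For $n$ large, every $O(1/n)$ in Section \ref{sec:traces} is at most $C_k\Delta^{4k}/n$ in absolute value, where $C_k$ depends only on $k$. The error in Proposition \ref{prop:traces} is thus at most $n^{-1/2+o(1)}$. Since $r\leqslant\sqrt\Delta=n^{o(1)}$ and $t$ is fixed, \eqref{eq:expect} still holds. As in Section \ref{sec:conclusion}, we get $\Prob(|\lambda_2|>(1+\varepsilon)^2\trho)\to0$ for every $\varepsilon\in(0,1)$, which is the claim.
\end{proof}

\begin{proof}[Proof of the second point]
For $r>0$, Jensen's formula, the concavity of the logarithm and Parseval's identity give
\[
\prod_{i=2}^n\max\{1,r|\lambda_i|\}^2=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\ln|F(re^{\mathrm i\theta})|^2\,\mathrm d\theta\Big)\leqslant1+\sum_{k\geqslant1}c_k^2r^{2k}.
\]
Choose $r$ so that $r^2\rho^2=1/(1+\varepsilon)$. The left side is then at least $(1+\varepsilon)^N$. By Proposition \ref{prop:coeffs}, the right side has expectation at most $1+1/\varepsilon$.
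\end{proof}

\end{document}
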